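\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cont}{2^{\aleph_0}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Minimal covers and families without ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved in ZFC that a family of sets has a minimal subcover if it
contains no infinite ladder and its closure in the Cantor cube has finite
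Cantor--Bendixson height. All stable families are of this kind. It follows
that a hypergraph in which any $k$ edges share fewer than $r$ vertices
($k,r$ finite) has a minimal edge cover and a minimal vertex cover. This
answers questions of Banakh and van der Zypen. The assumption on the height
cannot be dropped, even for families of finite sets.
\end{abstract}

\maketitle

Banakh asked whether every cover of the plane by lines has a minimal
subcover \cite[Problem 3.6]{BZ}. Following Erd\H os and Hajnal \cite{EH}, say
that a family of sets has \emph{property} $C(k,r)$ if any $k$ distinct members
have fewer than $r$ points in common. Banakh's question is a special case of
a problem of Banakh and van der Zypen \cite[Problem 3.5]{BZ}: If $k$ and $r$
are finite, must a family with property $C(k,r)$ contain an
inclusion-minimal subfamily with the same union? They obtained a positive
answer for countable families on a countable set, and for $k=1$ or $r=1$.

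Later work has dealt with the dual form of the problem, which asks for a
minimal \emph{vertex cover}, that is, a minimal set meeting every member of
the family. For $k=2$ this is a question of van der Zypen. Komj\'ath answered
it when all infinite members have the same cardinality (see
\cite[Section 1]{CS}). The strongest results known to us are those of
Csern\'ak and Soukup \cite{CS}. They found minimal vertex covers for $k=2$
when the cardinalities of the members form a nowhere stationary set, for
$k=3$ when all members have size $\aleph_1$, and for every $k$ when all
members have size $\aleph_0$. By duality, their first result settles Banakh's
question if $\cont<\aleph_{\omega_1}$. (They also have theorems for $k=2$ and
infinite $r$, which are not superseded here.)

We solve both forms of the problem in ZFC, for all finite $k$ and $r$ and
without any restriction on cardinalities. Small intersections turn out to be
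unnecessary: it is enough to exclude a single finite ladder (half graph).

Section~1 introduces ladders, the height of a family, and the kernel of a set
over an elementary submodel. Section~2 contains the proof of
Theorem~\ref{main}, which says that a family of finite height without infinite
ladders has a minimal subcover.

In Section~3 we deduce that stable families have minimal subcovers, and we
determine exactly which sets of forbidden finite patterns guarantee a minimal
subcover. We also show that no hypothesis of Theorem~\ref{main} can be
omitted. Section~4 gives the answers to the questions above, together with
applications to algebraic sets and to graphs.

\section{Ladders and Kernels}

Throughout, $\cS$ is a family of subsets of a set $X$. A \emph{subcover} of
$\cS$ is a subfamily with the same union. The \emph{star} of $x\in X$ is
$\cS(x)=\{B\in\cS: x\in B\}$.

\begin{definition}
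A well-order of $\cS$ is \emph{maximizing} if every nonempty star has a last
element.
\end{definition}

The next lemma is essentially due to Klim\'o; see \cite[Section 2]{CS}.

\begin{lemma}\label{klimo}
If $\cS$ has a maximizing well-order, then for each $A\subseteq\bigcup\cS$
there is a minimal subfamily of $\cS$ that covers $A$.
\end{lemma}

\begin{pf}
Define $\cC$ by recursion along the well-order. Put $B$ into $\cC$ iff there
is $x\in A$ such that $B$ is the last element of $\cS(x)$ and no earlier
member of $\cC$ contains $x$. Each $x\in A$ is covered at the latest when the
last element of $\cS(x)$ is considered. The point that caused $B$ to be put
into $\cC$ lies in no other member of $\cC$, so $\cC$ is minimal.
\end{pf}

\begin{definition}
Let $N\le\omega$. Points $x_i\in X$ and sets $B_i\in\cS$ ($i<N$) form an
\emph{ascending ladder} of length $N$ if
\[ x_i\in B_j \iff i<j, \]
and a \emph{descending ladder} of length $N$ if
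\[ x_i\in B_j \iff j\le i. \]
The family $\cS$ is \emph{ladder-free} if it has no infinite ladder of either
kind. It is \emph{stable} if for some finite $N$ it has no ascending ladder of
length $N$.
\end{definition}

The points of a ladder are distinct, and so are its sets. If $x_i,B_i$
($i\le N$) is a finite descending ladder, then $x_{N-1-i},B_{N-i}$ ($i<N$) is
an ascending one. So stable families are ladder-free.

The \emph{dual} of $\cS$ is $\cS^d=\{\cS(x):x\in X\}$, a family of subsets of
$\cS$. Suppose that the members of $\cS$ are nonempty. Then $Y\subseteq X$ is
a minimal vertex cover of $\cS$ iff the stars $\cS(y)$, $y\in Y$, are distinct
and form a minimal subcover of $\cS^d$. Thus $\cS$ has a minimal vertex cover
iff $\cS^d$ has a minimal subcover.

We shall use a theorem of Erd\H os and Makkai \cite{EM} (see also the
introduction of \cite{Sh72}): \emph{a family of more than $|A|$ subsets of an
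infinite set $A$ is not ladder-free.}

\begin{lemma}\label{dual}
{\em (a)} If $\cS$ is stable, then so is $\cS^d$.\\
{\em (b)} If $\cS$ is ladder-free, then so is $\cS^d$.\\
{\em (c)} If $\cS$ is countable and ladder-free, then $\cS^d$ is countable.
\end{lemma}

\begin{pf}
A ladder of $\cS^d$ has points $B_i\in\cS$ and sets $\cS(x_i)$. If it is
ascending and of finite length $N$, then $x_{N-1-i},B_{N-1-i}$ ($i<N$) is an
ascending ladder of $\cS$. If it is infinite, then $x_{i+1},B_i$ ($i<\omega$)
is a ladder of $\cS$ of the opposite kind. This proves (a) and (b). Part (c)
follows from (b) and the Erd\H os--Makkai theorem.
\end{pf}

We identify $\cP(X)$ with the compact space $2^X$. So $F$ is in the closure
$\overline{\cU}$ of a family $\cU$ iff for every finite $a\subseteq X$ there
is $B\in\cU$ with $B\cap a=F\cap a$.

\begin{lemma}\label{sandwich}
If $\cU$ is ladder-free and $F\in\overline{\cU}$, then there is a nonempty
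finite $\cV\subseteq\cU$ such that $\bigcap\cV\subseteq F\subseteq\bigcup\cV$.
\end{lemma}

\begin{pf}
Suppose that no finite subfamily of $\cU$ covers $F$. Recursively choose
$B_n\in\cU$ containing $x_0,\dots,x_{n-1}$, and then
$x_n\in F\setminus(B_0\cup\dots\cup B_n)$. The result is an infinite ascending
ladder, which is impossible. So finitely many members of $\cU$ cover $F$.

Complementation is a homeomorphism of $\cP(X)$ that interchanges the two kinds
of ladders. Hence the complements of finitely many members of $\cU$ cover
$X\setminus F$. Let $\cV$ be any nonempty finite subfamily of $\cU$ that
includes both finite collections.
\end{pf}

\begin{definition}
Let $K=\overline{\cS}$. Put $K^{(0)}=K$, and let $K^{(n+1)}$ be the set of
nonisolated points of $K^{(n)}$. The family $\cS$ has \emph{finite height} if
$K^{(h)}=\emptyset$ for some $h<\omega$, and its \emph{height} is the least
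such $h$. In this case the \emph{rank} $\rk(F)$ of $F\in K$ is the largest $n$
with $F\in K^{(n)}$.
\end{definition}

If $L\subseteq K$ is closed, then $L^{(n)}\subseteq L\cap K^{(n)}$ for all
$n$. In particular, passing to a subfamily does not increase the height.

Fix a regular cardinal $\Theta$ with $\cP(\cP(X))\in H(\Theta)$. By a
\emph{model} we mean an elementary submodel $M\prec H(\Theta)$ such that
$X,\cS\in M$. Finite subsets of a model are elements of it, and finite sets
that belong to a model are subsets of it. The following lemma is a version,
for families of sets, of the definability of types in local stability theory
\cite[Chapter II]{Sh90}.

\begin{lemma}\label{kernel}
Let $\cS$ be ladder-free and of finite height, let $B\in\cS$, and let $M$ be a
model.\\
{\em (a)} There is a unique $B^M\in K\cap M$ such that $B^M\cap M=B\cap M$.\\
{\em (b)} If $N\supseteq M$ is a model and $B^N\ne B^M$, then
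$\rk(B^N)<\rk(B^M)$.\\
{\em (c)} If $B\in\cU\subseteq\cS$ and $\cU\in M$, then there is a nonempty
finite $\cV\subseteq\cU\cap M$ such that
$\bigcap\cV\subseteq B^M\subseteq\bigcup\cV$.
\end{lemma}

We call $B^M$ the \emph{kernel} of $B$ over $M$. It need not be a subset of
$B$.
\medskip

\begin{pf}
Distinct subsets of $X$ that belong to $M$ differ at a point of $M$. This
gives the uniqueness in (a).

For finite $a\subseteq X\cap M$, let $U_a=\{F\in K:F\cap a=B\cap a\}$. This is
a nonempty compact set, and $U_a\in M$. Let $r(a)$ be the largest rank of a
member of $U_a$, and put $T_a=U_a\cap K^{(r(a))}$. The set $T_a$ is compact
and discrete, hence finite. Since $T_a\in M$, we have $T_a\subseteq M$.

Fix $a$ for which the pair $(r(a),|T_a|)$ is lexicographically least. If
$y\in X\cap M$, then $U_{a\cup\{y\}}\subseteq U_a$, so the choice of $a$ gives
$T_{a\cup\{y\}}=T_a$. Thus each member of $T_a$ agrees with $B$ at every point
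of $X\cap M$. This proves (a) and shows that $T_a=\{B^M\}$. In the situation
of (b) we have $B^N\in U_a\setminus T_a$, so $\rk(B^N)<r(a)=\rk(B^M)$.

For (c), note that on each finite subset of $X$ that belongs to $M$, the set
$B^M$ agrees with a member of $\cU$, namely $B$. Since $B^M,\cU\in M$,
elementarity gives the same for all finite subsets of $X$. So
$B^M\in\overline{\cU}$. Lemma~\ref{sandwich} now provides $\cV$. By
elementarity we can take $\cV\in M$, and then $\cV\subseteq M$.
\end{pf}

\section{The main theorem}

\begin{theorem}\label{main}
Every ladder-free family of finite height has a maximizing well-order, and
therefore a minimal subcover.
\end{theorem}

\noindent{\bf Proof:}
We use induction on $\kappa=|\cS|$. Both hypotheses are inherited by
subfamilies. For the countable case we sort the sets by the first point of a
list that they contain, as in \cite[Lemma 2.3]{BZ}.

\begin{lemma}\label{countable}
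Theorem~\ref{main} holds for countable $\cS$.
\end{lemma}

\begin{pf}
We use induction on the height $h$. If $h=0$, then $\cS$ is empty. Let $h>0$.
The set $K^{(h-1)}$ is finite, so by Lemma~\ref{sandwich} there is a finite
$\cV\subseteq\cS$ that covers all of its members. Put
$Y=\bigcup\cS\setminus\bigcup\cV$. If $Y=\emptyset$, then any well-order that
has $\cV$ as a final segment is maximizing.

Otherwise, use Lemma~\ref{dual}(c) to choose $y_n\in Y$ ($n<\omega$), with
repetitions allowed, so that each point of $Y$ has the same star as some
$y_n$. Let
\[ \cT_n=\cS(y_n)\setminus\bigcup_{i<n}\cS(y_i). \]
These families are disjoint from each other and from $\cV$. Every member of
$\overline{\cT_n}$ contains $y_n$, and no member of $K^{(h-1)}$ does. Hence
$\cT_n$ has height less than $h$, and so it has a maximizing well-order.

Now well-order $\cS$. Begin with the sets that are neither in $\cV$ nor in any
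$\cT_n$, continue with $\cT_0,\cT_1,\dots$ in their maximizing well-orders,
and end with $\cV$. The star of a point of $\bigcup\cV$ has a last element
because $\cV$ is finite. The star of a point $y\in Y$ is contained in some
$\cT_0\cup\dots\cup\cT_n$. If $i$ is the largest index with
$\cT_i(y)\neq\emptyset$, then the last element of $\cT_i(y)$ is the last
element of $\cS(y)$.
\end{pf}

From now on $\kappa$ is uncountable, and $h$ is the height of $\cS$. Choose a
continuous increasing chain $\langle M_\xi:\xi<\kappa\rangle$ of models such
that
\[ M_\xi\in M_{\xi+1},\qquad |M_\xi|\le|\xi|+\aleph_0<\kappa,\qquad
\cS\subseteq\bigcup_{\xi<\kappa}M_\xi. \]
This is possible for singular as well as for regular $\kappa$. By continuity,
$\cS$ is the disjoint union of $\cS\cap M_0$ and the \emph{levels}
\[ \cL_\xi=\cS\cap(M_{\xi+1}\setminus M_\xi)\qquad(\xi<\kappa). \]
For $B\in\cL_\xi$, write $B^*=B^{M_\xi}$, and define the \emph{weight} of $B$
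by $w(B)=\rk(B^*)$. Thus $w(B)<h$. For $B\in\cS\cap M_0$, put $w(B)=h$.

In \cite[Section 2]{BDJSS}, point-finite refinements are built along a chain
of elementary submodels by deleting from each set its trace on the preceding
model. The good cuts of \cite{CS} are used in a similar way. In our setting
the trace need not be small, and we delete the whole kernel instead.

\begin{lemma}\label{pointfinite}
For each $x\in X$ there are only finitely many $\xi$ such that
$x\in B\setminus B^*$ for some $B\in\cL_\xi$.
\end{lemma}

\begin{pf}
Suppose that $\xi_0<\xi_1<\cdots$, that $B_n\in\cL_{\xi_n}$, and that
$x\in B_n\setminus B_n^*$ for all $n$. Write $N_n=M_{\xi_n}$. Then
$B_n^*\in N_n$, and $B_i\in N_n$ for $i<n$. We recursively choose
$C_n\in\cS\cap N_n$ and $y_n\in X\cap N_n$ such that
\begin{enumerate}
\item $x\notin C_n$;
\item for $i<n$, we have $y_i\in C_n$ iff $y_i\in B_n$;
\item $y_n\notin C_i$ for $i\le n$;
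\item $y_n\in B_i$ for $i<n$, and $y_n\notin B_n$.
\end{enumerate}

At step $n$, let $a=\{y_i:i<n\}$ and $\cU=\{C\in\cS:C\cap a=B_n\cap a\}$. Then
$B_n\in\cU\in N_n$. Since $x\notin B_n^*$, Lemma~\ref{kernel}(c) gives
$C_n\in\cU\cap N_n$ with $x\notin C_n$. So (1) and (2) hold. Next, the set
\[ \Bigl(X\cap\bigcap_{i<n}B_i\Bigr)\setminus
\Bigl(B_n^*\cup\bigcup_{i\le n}C_i\Bigr) \]
belongs to $N_n$. It is nonempty because it contains $x$, so it has an element
$y_n\in N_n$. As $B_n$ and $B_n^*$ agree on $N_n$, we get $y_n\notin B_n$. So
(3) and (4) hold.

By Ramsey's theorem there is an infinite set $I=\{n_0<n_1<\cdots\}$ for which
one of the following occurs.
\medskip

\noindent{\bf Case 1:} $y_i\in B_j$ for all $i<j$ in $I$.

By (2) and (3), for $i,j\in I$ we have $y_i\in C_j$ iff $i<j$. This is an
infinite ascending ladder.
\medskip

\noindent{\bf Case 2:} $y_i\notin B_j$ for all $i<j$ in $I$.

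By (4), for $i,j\in I$ we have $y_i\in B_j$ iff $j<i$. Hence
$y_{n_{i+1}},B_{n_i}$ ($i<\omega$) is an infinite descending ladder.
\medskip

Neither case is possible, since $\cS$ is ladder-free.
\end{pf}

The points that were deleted are taken care of by heavier sets.

\begin{lemma}\label{heavier}
If $B\in\cL_\xi$, then every point of $B^*$ lies in some $C\in\cS$ with
$w(C)>w(B)$.
\end{lemma}

\begin{pf}
Let $\eta\le\xi$ be least with $B^*\in M_\eta$. By the uniqueness of kernels,
$B^*=B^{M_\eta}$. By continuity, $\eta$ is zero or a successor.
\medskip

\noindent{\bf Case 1:} $\eta=0$.

By Lemma~\ref{kernel}(c), applied with $M=M_0$ and $\cU=\cS$, the set $B^*$ is
covered by members of $\cS\cap M_0$. These have weight $h>w(B)$.
\medskip

\noindent{\bf Case 2:} $\eta=\zeta+1$.

Consider
\[ \cU=\{C\in\cS\setminus M_\zeta: C\cap M_\zeta=B^*\cap M_\zeta\}. \]
The parameters $\cS$, $M_\zeta$ and $B^*$ belong to $M_{\zeta+1}$, so
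$\cU\in M_{\zeta+1}$. Also $B\in\cU$, because $M_\zeta\subseteq M_\xi$. By
Lemma~\ref{kernel}(c), the set $B^*$ is covered by $\cU\cap M_{\zeta+1}$.

Let $C\in\cU\cap M_{\zeta+1}$. Then $C\in\cL_\zeta$ and
$C\cap M_\zeta=B\cap M_\zeta$, so $C^*=B^{M_\zeta}$. This kernel differs from
$B^*=B^{M_{\zeta+1}}$, because $B^*\notin M_\zeta$. Now Lemma~\ref{kernel}(b)
gives $w(C)=\rk(B^{M_\zeta})>\rk(B^*)=w(B)$.
\end{pf}

We can now finish the proof of Theorem~\ref{main}. For $m<h$ and $\xi<\kappa$,
let $\cL_{m,\xi}=\{B\in\cL_\xi:w(B)=m\}$. These families and $\cS\cap M_0$
have cardinality less than $\kappa$, so the induction hypothesis gives each of
them a maximizing well-order. Concatenate the families $\cL_{m,\xi}$ according
to the lexicographic order of the pairs $(m,\xi)$, and put $\cS\cap M_0$ at
the end. The result is a well-order of $\cS$ in which heavier sets come later.

Let $x\in\bigcup\cS$, and let $m$ be the largest weight of a member of
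$\cS(x)$. If $m=h$, then the last member of $\cS\cap M_0$ containing $x$ is
the last element of $\cS(x)$. Suppose that $m<h$. By Lemma~\ref{heavier},
every $B\in\cS(x)$ of weight $m$ satisfies $x\notin B^*$. So, by
Lemma~\ref{pointfinite}, the star $\cS(x)$ meets $\cL_{m,\xi}$ for only
finitely many $\xi$. For the largest such $\xi$, the last member of
$\cL_{m,\xi}$ containing $x$ is the last element of $\cS(x)$.

Thus the well-order is maximizing, and Lemma~\ref{klimo} gives a minimal
subcover.\hfill$\Box$

\section{Related Results and Examples}

We begin with two ways of verifying that a family has finite height.

\begin{lemma}\label{height}
Let $1\le r<\omega$, and suppose that any $r$ distinct points lie together in
only finitely many members of $\cS$. Then $\cS$ has height at most $r+1$ and
has no infinite ascending ladder.
\end{lemma}

\begin{pf}
Suppose that $F\in K$ has a subset $a$ of size $r$. The clopen neighborhood
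$\{G:a\subseteq G\}$ of $F$ meets $\cS$, and hence $K$, in a finite set. So
$F$ is isolated in $K$. Thus all members of $K^{(1)}$ have size at most $r-1$.
In a family of sets of size at most $m$, the sets of size $m$ are isolated. It
follows that $K^{(r)}\subseteq\{\emptyset\}$ and $K^{(r+1)}=\emptyset$.

The first $r$ points of an infinite ascending ladder would lie together in
infinitely many members of $\cS$.
\end{pf}

A \emph{tree of depth $d$} in $\cS$ consists of points $x_s$ ($s\in2^{<d}$)
and sets $B_t\in\cS$ ($t\in2^d$) such that, for all $t$ and all $i<d$, we have
$x_{t\restriction i}\in B_t$ iff $t(i)=1$. We need the following theorem of
Shelah \cite[Theorem II.2.2]{Sh90}, in the finite form given by Hodges
\cite[Lemma 6.7.9]{Ho}: \emph{for each finite $N$ there is a finite $d$ such
that every family with a tree of depth $d$ has an ascending ladder of length
$N$.}

\begin{theorem}\label{stable}
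Every stable family has a maximizing well-order and a minimal subcover. Every
stable family of nonempty sets has a minimal vertex cover.
\end{theorem}

\begin{pf}
We claim that if a clopen set $U\subseteq\cP(X)$ meets $K^{(d)}$, then
$\cS\cap U$ has a tree of depth $d$. For $d=0$ this holds because $\cS$ is
dense in $K$. If $U$ meets $K^{(d+1)}$, then it contains two distinct members
of $K^{(d)}$. Take as the root a point $x$ at which they differ, and apply the
induction hypothesis to $\{F\in U:x\notin F\}$ and to $\{F\in U:x\in F\}$.

By the claim and the theorem just quoted, a stable family has finite height.
It is also ladder-free, so Theorem~\ref{main} applies. For vertex covers,
apply this to the dual family, which is stable by Lemma~\ref{dual}(a).
\end{pf}

The basic family without a minimal subcover is the following one (see
\cite{BZ}).

\begin{example}\label{chain}
The family $\mathcal I=\{\{i:i<n\}:n<\omega\}$ of subsets of $\omega$ has
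height $2$ and no infinite descending ladder, but it has no minimal subcover.
\end{example}

\begin{pf}
The only accumulation point of $\mathcal I$ is $\omega$. The members of
$\mathcal I$ are finite, whereas the sets in an infinite descending ladder are
infinite. The subcovers of $\mathcal I$ are exactly its infinite subfamilies.
\end{pf}

For classes defined by forbidden finite patterns, this example is the only
obstruction. Say that a finite $0$--$1$ matrix $(a_{ij})$ \emph{occurs} in
$\cS$ if there are distinct points $x_i$ and distinct sets $B_j\in\cS$ such
that $x_i\in B_j$ iff $a_{ij}=1$.

\begin{corollary}\label{patterns}
Let $\Phi$ be a set of finite $0$--$1$ matrices, and let $\mathbf K$ be the
class of all families in which no member of $\Phi$ occurs. Then these
statements are equivalent:\\
{\em (a)} every family in $\mathbf K$ has a minimal subcover;\\
{\em (b)} $\mathcal I\notin\mathbf K$;\\
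{\em (c)} every family in $\mathbf K$ is stable.
\end{corollary}

\begin{pf}
Example~\ref{chain} gives (a) $\Rightarrow$ (b), and Theorem~\ref{stable}
gives (c) $\Rightarrow$ (a). If a member of $\Phi$ occurs in $\mathcal I$,
then for some finite $N$ it occurs among the first $N$ points and the first
$N$ sets of $\mathcal I$. It then occurs in every family that has an ascending
ladder of length $N$. So (b) $\Rightarrow$ (c).
\end{pf}

Example~\ref{chain} shows that Theorem~\ref{main} fails if infinite ascending
ladders are allowed. A standard almost disjoint family shows the same for
descending ladders.

\begin{example}\label{ad}
There is a family of height at most $3$ with no infinite ascending ladder and
no minimal subcover.
\end{example}

\begin{pf}
List the countable subsets of $\mathbb R$ that have uncountable closure as
$Q_\alpha$ ($\alpha<\cont$). Each of them has $\cont$ accumulation points. So
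we can choose distinct reals $t_\alpha$ and sets $E_\alpha\subseteq Q_\alpha$
such that $E_\alpha$ is the range of a one-to-one sequence converging to
$t_\alpha$. Any two members of $\cE=\{E_\alpha:\alpha<\cont\}$ have finite
intersection, so Lemma~\ref{height} applies to $\cE^d$ with $r=2$.

Let $Y$ be a vertex cover of $\cE$. The set $Z=\mathbb R\setminus Y$ has
countable closure, since otherwise it would include some $Q_\alpha$ and hence
$E_\alpha$. In particular $Y$ is uncountable. If $E_\alpha\cap Y$ is a
singleton, then $t_\alpha\in\overline Z$, and this happens for only countably
many $\alpha$. So some point can be removed from $Y$. Thus $\cE$ has no
minimal vertex cover, and $\cE^d$ has no minimal subcover.
\end{pf}

The assumption on the height is needed too. Banakh and van der Zypen proved
that a countable family on a countable set has a minimal subcover if it has no
infinite ascending ladder \cite[Theorem 1.1]{BZ}. The next theorem shows that
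this does not extend to uncountable families, even if all their members are
finite.

\begin{theorem}\label{finite}
There is a ladder-free family $\cS$ of $\cont$ finite sets that has no minimal
subcover. Moreover, for any two distinct points there is a finite bound on the
sizes of the members of $\cS$ that contain both.
\end{theorem}

\begin{pf}
We define pairwise disjoint sets $X_i$ and families $\cS_i$ for $i<\omega$.
Let $X_0=\omega$ and $\cS_0=\{\{n\}:n<\omega\}$. Each $B\in\cS_i$ will consist
of one point from each of $X_0,\dots,X_i$. Its point in $X_0$ is denoted by
$n(B)$.

Call $\cD\subseteq\cS_i$ \emph{admissible} if it is countably infinite, its
members are pairwise disjoint, and $n(P)>i$ for all $P\in\cD$. Let $X_{i+1}$
consist of distinct new points $y_{\cD,\alpha}$, where $\cD\subseteq\cS_i$ is
admissible and $\alpha<\omega_1$. For $y=y_{\cD,\alpha}$, write $\cD_y=\cD$.
Put
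\[ \cS_{i+1}=\{P\cup\{y\}:y\in X_{i+1},\ P\in\cD_y\}. \]
Finally let $X=\bigcup_iX_i$ and $\cS=\bigcup_i\cS_i$. Then $X=\bigcup\cS$ and
$|X|=|\cS|=\cont$. It follows from the construction that every $B\in\cS$ has
these two properties:
\begin{enumerate}
\item[(i)] $|B|\le n(B)+1$;
\item[(ii)] if $y\in B\cap X_{i+1}$, then
$B\cap(X_0\cup\dots\cup X_i)\in\cD_y$.
\end{enumerate}

Suppose that distinct points $z,y$ lie in a common member of $\cS$. We may
assume that $y\in X_{i+1}$ and $z\in X_0\cup\dots\cup X_i$. By (ii), every
$B\in\cS$ that contains both points includes the unique $P\in\cD_y$ with
$z\in P$. Hence $n(B)=n(P)$, and $|B|\le n(P)+1$ by (i). This proves the last
assertion of the theorem. It also rules out an infinite ascending ladder,
whose first two points would lie in members of unbounded size. There is no
infinite descending ladder because the members of $\cS$ are finite.

Suppose that $\cC$ is a minimal subcover. For each $C\in\cC$ choose a point of
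$C$ that lies in no other member of $\cC$. Since $\cC$ is uncountable and
$X_0$ is countable, some $X_{i+1}$ contains infinitely many of the chosen
points. Let $z_m$ ($m<\omega$) be distinct chosen points in $X_{i+1}$, and let
$C_m$ be the member of $\cC$ that contains $z_m$.

Each $\cD_{z_m}$ is an infinite disjoint family. So we can recursively choose
$P_m\in\cD_{z_m}$ disjoint from the finite set
$\{0,\dots,i+1\}\cup P_0\cup\dots\cup P_{m-1}$. Then
\[ \cD=\{P_m\cup\{z_m\}:m<\omega\} \]
is an admissible subfamily of $\cS_{i+1}$. For each $\alpha<\omega_1$, some
member of $\cC$ contains $y_{\cD,\alpha}$. By (ii), that member contains some
$z_m$, so it is $C_m$. Hence the countable set $\bigcup_mC_m$ contains all the
points $y_{\cD,\alpha}$ ($\alpha<\omega_1$), which is absurd.
\end{pf}

\section{Combinatorial and Geometric Applications}

We return to the problem of Banakh and van der Zypen. The conclusion holds
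under an assumption weaker than $C(k,r)$.

\begin{theorem}\label{twosided}
Let $1\le k,r<\omega$, and let $\cS$ be a family of nonempty sets such that\\
{\em (a)} any $k$ distinct members of $\cS$ have finite intersection;\\
{\em (b)} any $r$ distinct points lie together in only finitely many members
of $\cS$.\\
Then $\cS$ has a minimal subcover and a minimal vertex cover.
\end{theorem}

\begin{pf}
By (b) and Lemma~\ref{height}, the family $\cS$ has finite height and no
infinite ascending ladder. The first $k$ sets of an infinite descending ladder
would have infinite intersection, contrary to (a). So $\cS$ is ladder-free,
and by Lemma~\ref{dual}(b) so is $\cS^d$. By (a), any $k$ distinct members of
$\cS$ lie together in only finitely many stars, so Lemma~\ref{height} shows
that $\cS^d$ has finite height. Now apply Theorem~\ref{main} to $\cS$ and to
$\cS^d$.
\end{pf}

In a family with property $C(k,r)$, any $r$ distinct points lie together in
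fewer than $k$ members. So we obtain a positive answer to
\cite[Problem 3.5]{BZ} and to the question of van der Zypen studied in
\cite{CS}.

\begin{corollary}\label{ckr}
If $k$ and $r$ are positive integers, then every family of nonempty sets with
property $C(k,r)$ has a minimal subcover and a minimal vertex cover.
\end{corollary}

The case $k=r=2$ answers Banakh's question.

\begin{corollary}
Every cover of the plane by lines has a minimal subcover.
\end{corollary}

A family of planes or spheres in $\mathbb R^3$ need not satisfy the
assumptions of Theorem~\ref{twosided} for any $k$ and $r$. Such families are
stable, however.

\begin{theorem}\label{algebraic}
Let $\mathbb F$ be a field and let $n,d<\omega$. Suppose that each member of
$\cS$ is the set of common zeros in $\mathbb F^n$ of some polynomials of
degree at most $d$. Then for every $A\subseteq\bigcup\cS$ there is a minimal
subfamily of $\cS$ that covers $A$. If the members of $\cS$ are nonempty, then
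$\cS$ has a minimal vertex cover.
\end{theorem}

\begin{pf}
Let $x_i,B_i$ ($i<N$) be a finite ascending ladder. Since $x_j\notin B_j$,
there is a polynomial $p_j$ of degree at most $d$ that vanishes on $B_j$ but
not at $x_j$. The matrix $(p_j(x_i))_{i,j<N}$ is triangular with nonzero
diagonal, so the $p_j$ are linearly independent. Hence $N\le\binom{n+d}{d}$,
and $\cS$ is stable. Apply Theorem~\ref{stable} and Lemma~\ref{klimo}.
\end{pf}

A set of vertices of a graph is \emph{totally dominating} if every vertex has
a neighbor in it.

\begin{corollary}
Let $G$ be a graph without isolated vertices that, for some finite $n$, has no
subgraph isomorphic to $K_{n,n}$. Then $G$ has a minimal totally dominating
set.
\end{corollary}

\begin{pf}
The totally dominating sets are the vertex covers of the family of open
neighborhoods in $G$. The first $n$ points and the last $n$ sets of an
ascending ladder of length $2n$ in this family would give a copy of $K_{n,n}$.
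So the family is stable, and Theorem~\ref{stable} applies.
\end{pf}

Under CH, the family of Theorem~\ref{finite} has cardinality $\aleph_1$. We do
not know whether some extra axiom is needed for an example of this size.

\begin{question}
Is there in ZFC a ladder-free family of cardinality $\aleph_1$ that has no
minimal subcover?
\end{question}

\begin{thebibliography}{9}

\bibitem{BDJSS} Z. T. Balogh, S. W. Davis, W. Just, S. Shelah and
P. J. Szeptycki, \emph{Strongly almost disjoint sets and weakly uniform
bases}, Trans. Amer. Math. Soc. 352 (2000), 4971--4987.

\bibitem{BZ} T. Banakh and D. van der Zypen, \emph{Minimal covers of
hypergraphs}, arXiv:1808.08067.

\bibitem{CS} T. Csern\'ak and L. Soukup, \emph{Minimal vertex covers in
infinite hypergraphs}, arXiv:2103.10340.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{On a property of families of
sets}, Acta Math. Acad. Sci. Hungar. 12 (1961), 87--123.

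\bibitem{EM} P. Erd\H os and M. Makkai, \emph{Some remarks on set theory, X},
Studia Sci. Math. Hungar. 1 (1966), 157--159.

\bibitem{Ho} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Sh72} S. Shelah, \emph{A combinatorial problem; stability and order
for models and theories in infinitary languages}, Pacific J. Math. 41 (1972),
247--261.

\bibitem{Sh90} S. Shelah, \emph{Classification Theory and the Number of
Non-isomorphic Models}, 2nd ed., North-Holland, 1990.

\end{thebibliography}

\end{document}
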